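# A short proof of the law of large numbers for Jack measures with homogeneous specializations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov, Gao, Gu and Niedernhofer proved a law of large numbers, with explicit limiting densities, for the six families of Jack measures with homogeneous specializations. We give one elementary proof for all six families. A summation by parts on the Young graph shows that the loop equation holds in $L^2$ up to $O(1/N)$. After a change of variable this is the quadratic equation of the semicircle law, which gives the convergence and the density together. The only fact we use about Jack functions is their value at $(1,\dots,1)$.

## 1. Introduction

### The theorem

Fix $\theta>0$. For a partition $\lambda$ with conjugate $\lambda'$, and a box $s=(i,j)\in\lambda$, put
$$g_\lambda(s)=(\lambda_i-j)+\theta(\lambda'_j-i).$$
Let $J_\lambda$ be the Jack symmetric function denoted $P_\lambda^{(1/\theta)}$ in [Mac], and let
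$$\tilde J_\lambda=J_\lambda\prod_{s\in\lambda}\frac{g_\lambda(s)+\theta}{g_\lambda(s)+1}.$$
The *Jack measure* with specializations $\rho_1,\rho_2$ gives $\lambda$ probability proportional to $J_\lambda(\rho_1)\tilde J_\lambda(\rho_2)$. The three *homogeneous* specializations are defined on power sums by
$$p_k(a^M)=Ma^k,\qquad p_k(a_\beta^M)=(-1)^{k-1}\theta^{-1}Ma^k,\qquad p_k(\tau_\gamma)=\gamma\,\mathbf 1_{k=1}.$$
We study the random measures
$$\nu_N=\frac1N\sum_{i\ge1}\delta_{(\lambda_i-\theta i)/N}.$$
They converge to $f(x)\,dx$ *vaguely in probability* if $\int h\,d\nu_N\to\int hf\,dx$ in probability for every continuous, compactly supported $h$.

All six limits are given by one formula. Let $Q(x)=q_0+q_1x+q_2x^2$ be a real polynomial with $q_0>0$ and $q_2<1$. Let $\mathcal I$ be the component of $\{x\in\mathbb R:Q(x)>0\}$ that contains $0$. Put $L(x)=(1+q_2)x+q_1$ and
$$
f_Q(x)=\begin{cases}
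1/\theta & \text{to the left of }\mathcal I,\\[1mm]
\dfrac1{\pi\theta}\arccos\dfrac{L(x)}{2\sqrt{Q(x)}} & \text{on }\mathcal I,\\[2mm]
0&\text{to the right of }\mathcal I.
\end{cases}
$$
Here $\arccos$ equals $\pi$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$.

**Theorem 1** ([DGGN, Theorem 2.10]). *Let $a,b,m,t,t_1,t_2>0$, with $ab<1$ in Cases I and IV. Let $M=M(N)$ be positive integers with $M/N\to m$. In each case below, $\nu_N\to f_Q(x)\,dx$ vaguely in probability.*

| Case | $\rho_1,\ \rho_2$ | $Q(x)$ | $L(x)$ | $\mathcal I$ |
|---|---|---|---|---|
| I | $a^N,\ b^M$ | $ab(x+\theta)(x+m\theta)$ | $(1+ab)x+ab\theta(m+1)$ | $(-\theta\min(1,m),\infty)$ |
| II | $a^N,\ b_\beta^M$ | $ab(x+\theta)(m-x)$ | $(1-ab)x+ab(m-\theta)$ | $(-\theta,m)$ |
| III | $a^N,\ \tau_{Nt}$ | $at\theta(x+\theta)$ | $x+at\theta$ | $(-\theta,\infty)$ |
| IV | $a_\beta^N,\ b_\beta^M$ | $ab(1-x)(m-x)$ | $(1+ab)x-ab(m+1)$ | $(-\infty,\min(1,m))$ |
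| V | $a_\beta^N,\ \tau_{Nt}$ | $at\theta(1-x)$ | $x-at\theta$ | $(-\infty,1)$ |
| VI | $\tau_{Nt_1},\ \tau_{Nt_2}$ | $\theta^2t_1t_2$ | $x$ | $\mathbb R$ |

### Previous work

To my knowledge, the only earlier proof of the complete statement is that of [DGGN], which assumes $M=mN+O(1)$. It has four stages.

1. Condition the diagram to lie in a rectangle, and identify the result with a discrete $\beta$-ensemble of [BGG].
2. Verify, case by case through Gamma-function expansions, the hypotheses of the law of large numbers and the large deviation bound of Das and Dimitrov [DD].
3. Remove the conditioning, using tail bounds, duality and Poissonization.
4. Compute each density from the loop-equation theory of Dimitrov and Knizel [DK].

A second approach uses the Nazarov–Sklyanin operators. It gives laws of large numbers when $\rho_1=a^N$, under technical conditions on $\rho_2$ (Huang [H]), when $\rho_1=\rho_2$ (Moll [Mo]), and when $\rho_2$ is Plancherel (Cuenca, Dołęga and Moll [CDM]). These results cover parts of Theorem 1, as well as inhomogeneous specializations that are not treated here.

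The limit in Case VI is the Logan–Shepp–Vershik–Kerov shape. For diagrams of fixed size and general $\theta$ it was obtained by Dołęga and Féray [DF].

### What is new

The contribution is the proof. It needs no $\beta$-ensembles, conditioning, large deviations, variational problem or operator calculus, and it does not separate the cases. Apart from basic analysis, its only input is the classical evaluation formula quoted in Section 2.

The main new step is Lemma 5, which says that the loop equation holds in $L^2$ and not only in expectation. No separate proof of concentration is then needed. The argument also weakens the hypothesis on $M$ to $M/N\to m$, applies to general quadratic content weights (Theorem 2), and gives a rate of convergence for Kerov's generating function (Lemma 6).

The ingredients have the following origins, and everything we need from them is proved below.

- The function $Y_\lambda$ and the hook computation in Lemma 3 are due to Kerov [K]. Reversible dynamics built from such rates appear in [BO2, O].
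- The identity $\mathbb E D_\lambda=0$, for $D_\lambda$ as in Section 4, is an instance of Nekrasov's equation [N]. Grekov and Nekrasov [GN] use it to compute the Plancherel limit shape, taking concentration from the variational argument.
- The summation by parts in Lemma 5 is the variance identity for exchangeable pairs, which Chatterjee [C] used to derive mean-field equations. Fulman [F] applied exchangeable pairs to a central limit theorem for the Jack–Plancherel measure.

The separate results of [DGGN] on fluctuations and large deviations in Case II are not addressed here.

## 2. One formula for the six measures

Put
$$\varepsilon=1/N,\qquad \hbar=\theta\varepsilon^2,\qquad \kappa=(1-\theta)\varepsilon.$$
The *content* of the box $s=(i,j)$ is $c(s)=\varepsilon\big((j-1)-\theta(i-1)\big)$. For a real polynomial $Q_N(x)=q_{0,N}+q_{1,N}x+q_{2,N}x^2$, define the weights
$$
W(\lambda)=\frac1{H(\lambda)}\prod_{s\in\lambda}N^2Q_N(c(s)),\qquad
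H(\lambda)=\prod_{s\in\lambda}(g_\lambda(s)+1)(g_\lambda(s)+\theta).\tag{1}
$$

**Theorem 2.** *Suppose that for every $N$ the weights (1) are nonnegative and $q_{2,N}<1$. Suppose that $Q_N\to Q$ coefficientwise, where $q_0>0$ and $q_2<1$. Then the weights are summable, and under the probability measures $\mathbb P\propto W$ we have $\nu_N\to f_Q(x)\,dx$ vaguely in probability.*

These are the mixed $z$-measures of [BO1] and their degenerations.

**Proof of Theorem 1 from Theorem 2.** The evaluation formula [Mac, VI.(10.20)] states that, for every positive integer $M$,
$$J_\lambda(1^M)=\prod_{s=(i,j)\in\lambda}\frac{\theta M+(j-1)-\theta(i-1)}{g_\lambda(s)+\theta}.$$
It follows that the specialization $\rho:p_k\mapsto\gamma\,\omega^{k-1}$ satisfies
$$J_\lambda(\rho)=\prod_{s\in\lambda}\frac{\theta\gamma+\omega Nc(s)}{g_\lambda(s)+\theta}.\tag{2}$$
Indeed, both sides are polynomials in $(\omega,\gamma)$, and by homogeneity they agree on the infinitely many lines $\gamma=M\omega$.

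The specializations $a^M$, $a_\beta^M$ and $\tau_{Nt}$ have $(\omega,\gamma)=(a,Ma)$, $(-a,Ma/\theta)$ and $(0,Nt)$. With $x=c(s)$, the numerator in (2) is therefore $N$ times, respectively,
$$a(x+\theta M/N),\qquad a(M/N-x),\qquad \theta t.$$
The first factor is positive in rows $i\le M$ and vanishes at the box $(M+1,1)$. The second is positive in columns $j\le M$ and vanishes at $(1,M+1)$. So (2) is nonnegative for all three specializations.

Hence $J_\lambda(\rho_1)\tilde J_\lambda(\rho_2)=W(\lambda)\ge0$, where $Q_N$ is a product of two such factors. The polynomials $Q_N$ converge to the $Q$ in the table. In every case $q_0>0$, and $q_{2,N}=q_2<1$. Thus Theorem 2 applies.

In Cases I–III, $f_Q$ is exactly the formula written in [DGGN]. In Cases IV–VI, [DGGN] writes the value $1/\theta$ in place of the arccosine for $x<-\alpha$, where $\alpha=(2\sqrt{q_0}-q_1)/(1-q_2)$. The two expressions agree, because for such $x$ we have $L(x)<0$ and
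$$L(x)^2-4Q(x)=\big((1-q_2)x-q_1\big)^2-4q_0>0.$$
In Case VI the argument of the arccosine is $x/\alpha$, so $f_Q=0$ for $x>\alpha$, again as in [DGGN]. ∎

The rest of the paper proves Theorem 2.

## 3. Adding a box

Draw the box $(i,j)$ as the square $[j-1,j]\times[i-1,i]$. The *border* of $\lambda$ is the lattice path that comes down the vertical axis, follows the outline of $\lambda$, and leaves along the horizontal axis. The map $(X_1,X_2)\mapsto\varepsilon(X_1-\theta X_2)$ increases along the border and identifies it with $\mathbb R$. Under this identification:

- the vertical edge ending row $i$ is $[z_i,z_i+\theta\varepsilon]$, where $z_i=\varepsilon(\lambda_i-\theta i)$ is the $i$-th atom of $\nu_N$;
- the horizontal edge ending column $j$ is $[z'_j-\varepsilon,z'_j]$, where $z'_j=\varepsilon(j-\theta\lambda'_j)$;
- the turning points are $x_0<y_1<x_1<\dots<y_d<x_d$. The $x_k$ are the contents of the addable boxes, and the $y_k-\kappa$ are the contents of the removable boxes.

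The union of the vertical edges is
$$S_\lambda=\bigcup_{i\ge1}[z_i,z_i+\theta\varepsilon]=(-\infty,x_0]\cup[y_1,x_1]\cup\dots\cup[y_d,x_d].$$
Define Kerov's function
$$
Y_\lambda(u)=(u-x_0)\prod_{k=1}^d\frac{u-x_k}{u-y_k}=(u+n\theta\varepsilon)\prod_{i=1}^n\frac{u-z_i-\theta\varepsilon}{u-z_i}\qquad(n\ge\lambda_1').
$$
The second product telescopes to the first. Taking arguments in the first product gives, for real $x$ and $\eta>0$,
$$
\arg Y_\lambda(x+\mathrm i\eta)=\int_{S_\lambda}\frac{\eta\,d\xi}{(x-\xi)^2+\eta^2}\in(0,\pi).\tag{3}
$$

Write $\lambda\nearrow\mu$ if $\mu$ is obtained from $\lambda$ by adding one box, and let $c=c_{\lambda\mu}$ be the content of that box. Adding it moves one $z_i$ from $c-\theta\varepsilon$ to $c+\kappa$. Hence
$$
\frac{Y_\mu(u)}{Y_\lambda(u)}=\frac{(u-c-\varepsilon)(u-c+\theta\varepsilon)}{(u-c)(u-c-\kappa)}=1-\Delta(u),\qquad
\Delta(u)=\frac{\hbar}{(u-c)(u-c-\kappa)}.\tag{4}
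$$
Define the rates of adding and of removing this box by
$$r^+_{\lambda\mu}=\operatorname*{Res}_{u=c}\frac{Q_N(u)}{Y_\lambda(u)},\qquad r^-_{\lambda\mu}=-\operatorname*{Res}_{u=c+\kappa}Y_\mu(u).$$

**Lemma 3 (detailed balance).** *If $\lambda\nearrow\mu$, then $r^-_{\lambda\mu}>0$ and $W(\lambda)\,r^+_{\lambda\mu}=W(\mu)\,r^-_{\lambda\mu}$.*

*Proof.* Let $(k,l)$ be the added box, so that $\lambda_k=l-1$ and $\lambda'_l=k-1$. Put $F(u)=Y_\lambda(u)/(u-c)$. By the definitions and (4),
$$r^+_{\lambda\mu}=Q_N(c)/F(c),\qquad r^-_{\lambda\mu}=\hbar F(c+\kappa).$$

Pair each pole of $F$ to the right of $c$ with the next zero on its right. These pairs bound the vertical segments formed by the edges ending rows $i<k$. Pair each pole to the left of $c$ with the next zero on its left. These pairs bound the horizontal segments formed by the edges ending columns $j<l$. Splitting the segments into edges gives
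$$F(u)=\prod_{i<k}\frac{z_i-u+\theta\varepsilon}{z_i-u}\ \prod_{j<l}\frac{u-z'_j+\varepsilon}{u-z'_j}.$$

Now $z_i-c=\varepsilon(g_\lambda(i,l)+1)$ and $c-z'_j=\varepsilon(g_\lambda(k,j)+\theta)$. Write $g=g_\lambda(i,l)$ in products over $i$, and $g=g_\lambda(k,j)$ in products over $j$. Then
$$
F(c)=\prod_{i<k}\frac{g+\theta+1}{g+1}\prod_{j<l}\frac{g+1+\theta}{g+\theta},\qquad
F(c+\kappa)=\prod_{i<k}\frac{g+2\theta}{g+\theta}\prod_{j<l}\frac{g+2}{g+1}.
$$
Both numbers are positive.

Passing from $\lambda$ to $\mu$ increases $g$ by $\theta$ in column $l$ and by $1$ in row $k$, and leaves it unchanged elsewhere. The new box contributes the factor $\theta$ to $H(\mu)$. Therefore
$$\theta F(c)F(c+\kappa)=H(\mu)/H(\lambda).$$
So $r^+_{\lambda\mu}/r^-_{\lambda\mu}=N^2Q_N(c)H(\lambda)/H(\mu)$, which by (1) is the claim. ∎

Put $A_\lambda=\hbar|\lambda|$. Since $Y_\varnothing(u)=u$, equation (4) gives $Y_\lambda(u)=u-A_\lambda/u+O(u^{-2})$ at infinity. We obtain the partial fraction expansions
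$$
Y_\lambda(u+\kappa)=u+\kappa-\sum_{\sigma:\,\sigma\nearrow\lambda}\frac{r^-_{\sigma\lambda}}{u-c_{\sigma\lambda}},\qquad
\frac{Q_N(u)}{Y_\lambda(u)}=q_{2,N}u+q_{1,N}+\sum_{\mu:\,\lambda\nearrow\mu}\frac{r^+_{\lambda\mu}}{u-c_{\lambda\mu}}.\tag{5}
$$
Comparing coefficients of $1/u$ at infinity gives the total rates
$$
\sum_\sigma r^-_{\sigma\lambda}=A_\lambda,\qquad \sum_\mu r^+_{\lambda\mu}=q_{0,N}+q_{2,N}A_\lambda.\tag{6}
$$
Since $r^->0$, the first identities in (5) and (6) show that, for $\eta=\operatorname{Im}u>0$,
$$
\operatorname{Im}Y_\lambda(u)\ge\eta,\qquad |Y_\lambda(u)-u|\le\frac{A_\lambda}\eta,\qquad |Y_\lambda(u+\kappa)-\kappa-Y_\lambda(u)|\le\frac{|\kappa|A_\lambda}{\eta^2}.\tag{7}
$$

**Lemma 4.** *The weights $W$ are summable, and $\sup_N\mathbb E A_\lambda^2<\infty$.*

*Proof.* Let $Z_n=\sum_{|\lambda|=n}W(\lambda)$, so $Z_0=1$. Sum Lemma 3 over all $\lambda\nearrow\mu$ with $|\lambda|=n$. By (6),
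$$\hbar(n+1)Z_{n+1}=(q_{0,N}+q_{2,N}\hbar n)Z_n.$$
Since $Z_n\ge0$ and $q_{2,N}<1$, the sequence $Z_n$ decays at least geometrically. Multiply the recursion by $1$, and then by $\hbar n$, and sum over $n$. This gives
$$(1-q_{2,N})\,\mathbb EA_\lambda=q_{0,N},\qquad(1-q_{2,N})\,\mathbb EA_\lambda^2=(q_{0,N}+\hbar)\,\mathbb EA_\lambda .$$
The claim follows because $q_{2,N}\to q_2<1$. ∎

## 4. The loop equation holds in $L^2$

Fix $u$ with $\eta=\operatorname{Im}u>0$. Constants $C$ may depend on $u$, $\theta$ and the sequence $(Q_N)$, but not on $N$ or on the partitions. Define
$$D_\lambda=Y_\lambda(u+\kappa)-\kappa+\frac{Q_N(u)}{Y_\lambda(u)}-(1+q_{2,N})u-q_{1,N}.$$

**Lemma 5.** $\ \mathbb E|D_\lambda|^2\le C/N^2$.

*Proof.* By (5),
$$D_\lambda=\sum_{\mu:\,\lambda\nearrow\mu}\frac{r^+_{\lambda\mu}}{u-c_{\lambda\mu}}-\sum_{\sigma:\,\sigma\nearrow\lambda}\frac{r^-_{\sigma\lambda}}{u-c_{\sigma\lambda}}.$$
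Multiply by $\mathbb P(\lambda)\overline{D_\lambda}$ and sum over $\lambda$. Each edge $\lambda\nearrow\mu$ of the Young graph occurs twice, once from each end. By Lemma 3 the two terms combine, giving
$$
\mathbb E|D_\lambda|^2=\sum_{\lambda\nearrow\mu}\mathbb P(\mu)\,r^-_{\lambda\mu}\,\frac{\overline{D_\lambda}-\overline{D_\mu}}{u-c_{\lambda\mu}}.\tag{8}
$$
The sums converge absolutely by (6) and Lemma 4, because (7) gives $|D_\lambda|+|D_\mu|\le C(1+A_\mu)$.

Next, (4) gives
$$D_\lambda-D_\mu=\Delta(u+\kappa)\,Y_\lambda(u+\kappa)-\Delta(u)\,\frac{Q_N(u)}{Y_\mu(u)}.$$
Both values of $\Delta$ have modulus at most $\hbar/\eta^2$. So $|D_\lambda-D_\mu|\le C\hbar(1+A_\mu)$ by (7). Insert this bound in (8), and sum over $\lambda$ using (6). By Lemma 4,
$$\mathbb E|D_\lambda|^2\le C\hbar\sum_\mu\mathbb P(\mu)A_\mu(1+A_\mu)\le C/N^2.\qquad∎$$

## 5. The limit shape

Lemma 5 says that $Y_\lambda(u)$ nearly solves $Y^2-L(u)Y+Q(u)=0$. The substitution $Y=u-T$ turns this into the equation for the Stieltjes transform of a semicircle law of total mass $q_0$:
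$$
(u-T)^2-L(u)(u-T)+Q(u)=T^2-V(u)T+q_0,\qquad V(u)=(1-q_2)u-q_1.\tag{9}
$$

For $\operatorname{Im}u\ge0$, the right side has exactly one root $w(u)$ in the half-disc
$$\{T:|T|\le\sqrt{q_0},\ \operatorname{Im}T\le0\}.$$
To see this, note that the two roots have product $q_0>0$. If $u$ is real, they are either real or complex conjugate, and the claim is clear. If $\operatorname{Im}u>0$, they have opposite arguments and their sum $V(u)$ has positive imaginary part. So one of them lies in the lower half-plane, and it has the smaller modulus.

By uniqueness and compactness, $w$ is continuous on $\{\operatorname{Im}u\ge0\}$. Put
$$Y_\infty(u)=u-w(u).$$
Then $\operatorname{Im}Y_\infty(u)\ge\operatorname{Im}u$.

**Lemma 6.** *Let $\operatorname{Im}u=\eta>0$ and $\delta_N=\max_k|q_{k,N}-q_k|$. Then*
$$\mathbb E|Y_\lambda(u)-Y_\infty(u)|\le C(N^{-1}+\delta_N).$$

*Proof.* Take $T=u-Y_\lambda(u)$ in (9). We have $\operatorname{Im}T\le0$ by (7), whereas the second root $V(u)-w(u)$ has imaginary part at least $(1-q_2)\eta$. Factoring the right side of (9) therefore gives
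$$(1-q_2)\,\eta\,|Y_\lambda(u)-Y_\infty(u)|\le|Y_\lambda(u)|\cdot\Big|Y_\lambda(u)+\frac{Q(u)}{Y_\lambda(u)}-L(u)\Big|.$$
By (7), the first factor on the right is at most $C(1+A_\lambda)$, and the second is at most $|D_\lambda|+C(A_\lambda/N+\delta_N)$. Now apply the Cauchy–Schwarz inequality with Lemmas 4 and 5. ∎

**Lemma 7.** *If $x\in\mathbb R$ is not an endpoint of $\mathcal I$, then $Y_\infty(x)\neq0$ and $\arg Y_\infty(x)=\pi\theta f_Q(x)$, where the argument is taken in $[0,\pi]$.*

*Proof.* Suppose first that $x\in\mathcal I$, so that $Q=Q(x)>0$, and write $L=L(x)$. By (9), $Y_\infty(x)$ is a root of $Y^2-LY+Q$ in the closed upper half-plane. If $L^2<4Q$, it has modulus $\sqrt Q$ and real part $L/2$. If $L^2\ge4Q$, both roots are real and have the sign of $L$. In either case its argument is $\arccos(L/(2\sqrt Q))$.

Now suppose that $x$ lies beyond an endpoint $e$ of $\mathcal I$, so that $Q(e)=0$ and $e(x-e)>0$. Setting $u=T=e$ in (9) gives $e^2-V(e)e+q_0=0$. Hence $T^2-V(x)T+q_0$ equals $-(1-q_2)e(x-e)<0$ at $T=e$, and it equals $q_0>0$ at $T=0$. So one root lies strictly between $0$ and $e$, and the other lies beyond $e$. The first of these is $w(x)$. Thus $Y_\infty(x)=x-w(x)$ is real and has the sign of $x$. Its argument is $\pi$ to the left of $\mathcal I$ and $0$ to the right. ∎

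**Proof of Theorem 2.** Summability was proved in Lemma 4. Let $h$ be continuous with compact support, and let $P_\eta(x)=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel. By (3) and Fubini's theorem,
$$\int_{S_\lambda}P_\eta*h=\frac1\pi\int_{\mathbb R}h(x)\arg Y_\lambda(x+\mathrm i\eta)\,dx.$$
Consequently
$$
\begin{aligned}
\mathbb E\Big|\int_{S_\lambda}h-\theta\int_{\mathbb R} hf_Q\Big|\le{}&\|h-P_\eta*h\|_{L^1}\\
&+\frac1\pi\int|h(x)|\;\mathbb E\big|\arg Y_\lambda(x+\mathrm i\eta)-\arg Y_\infty(x+\mathrm i\eta)\big|\,dx\\
&+\frac1\pi\int|h(x)|\;\big|\arg Y_\infty(x+\mathrm i\eta)-\pi\theta f_Q(x)\big|\,dx .
\end{aligned}
$$
For fixed $\eta$, the second term tends to $0$ as $N\to\infty$, by Lemma 6 and bounded convergence. The other two terms do not depend on $N$, and they tend to $0$ as $\eta\downarrow0$. For the first, this holds because $P_\eta$ is an approximate identity. For the third, it follows from the continuity of $Y_\infty$, Lemma 7 and bounded convergence. So the left side tends to $0$ as $N\to\infty$.

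Finally, $S_\lambda$ is the union of the intervals $[z_i,z_i+\theta/N]$, which have disjoint interiors. Hence, uniformly in $\lambda$,
$$
\Big|\theta\int h\,d\nu_N-\int_{S_\lambda}h\Big|\le\int_{\mathbb R}\ \sup_{0\le\xi\le\theta/N}|h(x-\xi)-h(x)|\,dx\longrightarrow0.
$$
Therefore $\int h\,d\nu_N\to\int hf_Q\,dx$ in mean, and so in probability. ∎
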